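# Dynamical Topological Quantum Phase Transitions for Mixed States of Arbitrary Band Structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a change of band topology forces dynamical quantum phase transitions (DQPTs) in free-fermion systems with any number of filled and empty bands, in any dimension and symmetry class, and at any finite temperature. Two conditions suffice: the initial state resembles the final ground state at one momentum and, at nonzero temperature, the final spectrum avoids a countable family of resonances. Examples show that neither condition can be dropped. The Fisher zeros obtained are exact, lie on the real time axis, and recur indefinitely. We also find the matrix quantity that replaces the scalar product of Bloch vectors in the two-band criterion for DQPTs, and prove that the zeros make the rate function non-analytic except possibly under fine tuning.

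***Introduction.*** Quench experiments on topological bands begin with a mixed state that is usually trivial. DQPTs, the temporal non-analyticities of the Loschmidt rate function [1], offer a sharp signature of topology in this situation and have been observed with cold atoms [2]. For two bands, a change in the modulus of the Chern number enforces them [3,4]. Heyl and Budich [5] showed that this remains true at every finite temperature, for states with one particle per momentum. One-dimensional chains were treated independently in Ref. [6].

Much less is known beyond two bands. Huang and Balatsky [7] considered a single filled band at zero temperature whose overlaps with all final bands have topological nodes. Mendl and Budich [8] pointed out that this makes the Loschmidt amplitude arbitrarily small but does not guarantee an exact zero. They added a dimension count for generic zeros, gave a topological quench without DQPTs, and left strict criteria for several filled bands as an open problem. The later work known to us concerns particular models or two-band sectors [9–12]. In one four-band chain with a single particle per momentum, DQPTs were reported to be absent at nonzero temperature [10].

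Here we derive such criteria, for pure and mixed states alike. Theorem 1 extends the topological protection of Ref. [5] to general band structures. Theorem 2 gives a sharp condition for real zeros, whether or not they are of topological origin. Theorem 3 passes from zeros to singularities of the rate function. The idea is to work in complex time. We show that zeros cannot move from one half plane to the other without crossing the real axis, and that a zero-free lower half plane yields a gapped deformation of the initial Hamiltonian into the final one.

***Multiband Loschmidt amplitude and mixed state DQPTs.*** Let $h^i_k$ and $h^f_k$ be smooth, invertible, Hermitian $N\times N$ matrices on a $d$-dimensional Brillouin zone. They may share symmetries of the form $U_kh_k^{(*)}U_k^\dagger=\pm h_{gk}$. We call them *topologically distinct* if no continuous path of invertible Hermitian Bloch matrices with these symmetries joins them. This includes changes of Chern, winding, $\mathbb Z_2$, crystalline and fragile invariants.

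We denote the eigenvalues of $h^f$ by $\epsilon_j$ and write
$$\Sigma=\operatorname{sgn}h^f=Q-P,\qquad \Sigma^i=\operatorname{sgn}h^i,\qquad B=\tanh(\beta h^i/2).$$
The symbols $P$ and $Q$ stand for the spectral projectors and for their ranges. We treat three initial states:

- **(A)** the ground state of $h^i$, for which $\beta=\infty$ and $B=\Sigma^i$;
- **(B)** the Gibbs state in Fock space, with $0<\beta<\infty$;
- **(C)** the Gibbs state with exactly $n$ particles at each momentum, where $h^i$ and $h^f$ both have $n$ negative bands.

Reference [5] treats (C) with $N=2$ and $n=1$. Gaussian generalized Gibbs states are included by replacing $\beta h^i$ with their modular Hamiltonian, provided it is smooth and invertible.

The interferometric amplitude of Ref. [5] and its rate function are
$$\mathcal G_k(z)=\operatorname{Tr}\big[\rho_ke^{-izH^f_k}\big]=\sum_aw_ae^{-izE_a},\qquad g=-2F,\qquad F(z)=\int\!\frac{d^dk}{(2\pi)^d}\log|\mathcal G_k(z)| .\tag{1}$$
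Here $w_a$ is the probability of the many-body level $E_a$ at momentum $k$. The lowest level $E_0$ has $P$ filled. The other values of $E_a-E_0$ lie in a $k$-independent interval $[\Delta,W]$ with $\Delta>0$.

For (A) and (B), the standard trace formula [13] gives
$$\mathcal G_k(z)=\det\Big[\frac{1+Z}{2}+B\,\frac{1-Z}{2}\Big],\qquad Z=e^{-izh^f_k}.\tag{2}$$
Letting $z\to-i\infty$ shows that $w_0=\det\frac12(1+B\Sigma)$. For superconductors, the product of these determinants is the square of the physical amplitude up to a phase, which only rescales $g$.

We call a quench *critical* if there is a $\tau_0>0$ with the following property: for every $\tau\in[0,\tau_0]$, the equation $\mathcal G_k(t-i\tau)=0$ has solutions $(k,t)$ with arbitrarily large $t>0$. Taking $\tau=0$, a critical quench has exact Fisher zeros at arbitrarily late real times.

The central quantity is
$$\gamma_k=\text{smallest eigenvalue of }\tfrac12\{\Sigma_k,B_k\}=QBQ-PBP.\tag{3}$$
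For $h=\vec d\cdot\vec\sigma$ it equals $\tanh(\beta|\vec d^{\,i}|/2)\,\hat d^{\,i}\!\cdot\hat d^f$.

We call the quench *anchored* if $\gamma_{k_0}>0$ at a single momentum $k_0$. For (C) we require $w_0(k_0)>1/2$ instead. In (A) and (B) this is a mild condition. It holds at all temperatures if, at one momentum, $\|\Sigma-\Sigma^i\|$ is less than the ratio of the smallest to the largest eigenvalue of $|h^i|$. This is true of every sufficiently small quench across a transition whose gap does not close at all momenta.

Finally, a *relation* is a vector $\ell\in\mathbb Z^N$ with $\sum_j\ell_j\epsilon_j=0$. Let $\ell_P$ and $\ell_Q$ be the sums of its entries over the negative and positive levels. We use three non-resonance conditions, each required only on a dense set of momenta:

- **(N1)** Every relation has $\ell_P+\ell_Q$ even.
- **(N2)** Every relation with $\ell_P+\ell_Q=0$ has $\ell_P$ even.
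- **(N3)** Every relation has both $\ell_P$ and $\ell_Q$ even.

By Kronecker's theorem, $e^{-ith^f}$ comes arbitrarily close to $\operatorname{diag}(e^{i\theta_j})$ exactly when $\ell\cdot\theta\in2\pi\mathbb Z$ for all relations. It therefore approaches $-1$ under (N1), a phase times $\Sigma$ under (N2), and both of $\pm\Sigma$ under (N3).

These conditions allow Kramers degeneracy, and (N1) and (N2) allow $\pm\epsilon$ pairing. All three hold if the distinct eigenvalues are rationally independent.

Moreover, for any $h^f$, the matrix $h^f+\mu\Sigma$ satisfies (N1) and (N2) for all but countably many small $\mu$, and it has the same symmetries and eigenvectors. Indeed, a vector $\ell$ violating either condition has $\ell_Q\neq\ell_P$. It is then a relation for at most one $\mu$ at each point of a countable dense set of momenta. For (N1), a plain energy offset $h^f+\mu$ works in the same way.

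***Topology and real Fisher zeros in quench dynamics.*** Our main result is the following.

**Theorem 1.** *An anchored quench between topologically distinct Hamiltonians is critical. This holds for (A) without further assumptions, for (B) under (N1), and for (C) under (N2).*

For two bands, (N2) is automatic. An unanchored quench then has $\hat d^{\,i}\!\cdot\hat d^f\le0$ everywhere, so its Chern numbers obey $\mathcal C^i=-\mathcal C^f$. Thus $|\mathcal C^i|\ne|\mathcal C^f|$ implies real zeros at every finite temperature, which recovers the protection found in Ref. [5].

The proof rests on two lemmas.

**Lemma 1.** *If $\gamma_k>0$ in (A) or (B), or $w_0(k)>1/2$ in (C), then $w_0(k)>0$ and $\mathcal G_k(z)\neq0$ for $\operatorname{Im}z\le0$.*

*Proof.* For (C) this is the triangle inequality. For (A) and (B), suppose that the matrix in Eq. (2) annihilates $x$, and put $y=(1-Z)x$. In the eigenbasis of $h^f$,
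$$0=\operatorname{Re}\langle\Sigma y|(1+Z)x+By\rangle\ge\sum_j\operatorname{sgn}(\epsilon_j)\,(1-|Z_j|^2)\,|x_j|^2+\gamma_k\|y\|^2.\tag{4}$$
The sum is non-negative for $\operatorname{Im}z\le0$. Hence $y=0$, then $(1+Z)x=0$, and so $x=0$. Also, $\{\Sigma,B+\Sigma\}>0$ makes $B+\Sigma$ invertible, so $w_0>0$. ∎

The next lemma upgrades near-zeros to exact zeros. Following the roots of exponential polynomials across an axis is familiar from the theory of delay equations [14]. The difficulty here is that a root might escape to infinite time as $k$ varies.

**Lemma 2.** *If an anchored quench is not critical, then at every $k$ we have $w_0(k)>0$ and $\mathcal G_k(z)\ne0$ for $\operatorname{Im}z<0$.*

*Proof.* Suppose the conclusion fails at some momentum, and join $k_0$ to it by a straight segment $k(s)$. Put $f_s(z)=e^{izE_0}\mathcal G_{k(s)}(z)$. We show that the quench is critical.

*Step 1: a node of $w_0$ produces a zero below the axis.* Suppose $w_0$ vanishes on the segment, and let $s$ approach the first node from below. Choose $\tau_s$ such that the probability measure $\nu_s$, with weights proportional to $w_ae^{-\tau_s(E_a-E_0)}$ at the points $E_a-E_0$, has mass $1/2$ at the origin. Since $(1-w_0)e^{-\tau_sW}\le w_0$, we have $\tau_s\to\infty$.

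A subsequence of the $\nu_s$ converges to a measure with mass $1/2$ at the origin and mass $1/2$ in $[\Delta,W]$. Its Fourier transform is entire, of exponential type, and not a pure exponential. By Hadamard's theorem it has a zero. The transform of $\nu_s$ is proportional to $f_s(\zeta-i\tau_s)$, so by Hurwitz's theorem some $f_s$ before the node has a zero in the lower half plane.

After shortening the segment, we may thus assume that $w_0\ge w_*>0$ for $s\in[0,1]$, and that $f_1(z_*)=0$ with $\operatorname{Im}z_*<0$.

*Step 2: uniform bounds.* Choose $y_0$ with $e^{-\Delta y_0}=w_*/2$. Then $|f_s|\ge w_*/2$ for $\operatorname{Im}z\le-y_0$. Consider the translates $\zeta\mapsto f_s(z+\zeta)$ with $s\in[0,1]$ and $-y_0\le\operatorname{Im}z\le0$. They are bounded by $e^{W|\zeta|}$ and have modulus at least $w_*/2$ at $\zeta=-iy_0$. By Montel's theorem their closure is compact, and it does not contain the zero function.

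The functional $\max_{1/2\le r\le1}\min_{|\zeta|=r}|f(\zeta)|$ is continuous and positive on this closure, so it is at least some $c>0$. Every such point $z$ is therefore the center of a disk of radius at most $1$ on whose boundary $|f_s|\ge c$.

Duhamel's formula also gives a constant $L$ such that
$$|f_s(z)-f_{s'}(z)|\le L(|z|+1)\,|s-s'|\qquad\text{for }-y_0-1\le\operatorname{Im}z\le1 .$$

*Step 3: following a zero.* Put $\kappa=c/2L$ and $\tau_0=|\operatorname{Im}z_*|/2$, and fix $\tau\in[0,\tau_0]$. Let $z$ be a zero of $f_s$ below the line $\operatorname{Im}z=-\tau$. Decrease $s$ by $\kappa/(|z|+2)$, or to $0$ if that comes first. By Step 2, no zero meets the boundary of the disk around $z$ during this change. By the argument principle, either a zero meets the line inside the disk, or at the end there is still a zero below the line within distance $1$ of $z$. In the second case we repeat the step from that zero.

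If we start at $s=1$ with $|z|=R$, then $|z|\le R+p$ after $p$ steps. Since $\sum_p\kappa/(R+p+2)$ diverges, repeating forever would bring us to $s=0$ with a zero below the axis. This contradicts Lemma 1, so a zero does meet the line.

Each completed step lowers $\log(|z|+2)$ by at most $2/(|z|+2)$, which is $2/\kappa$ times the change in $s$. The meeting therefore occurs within distance $1$ of a point with $|z|+2\ge(R+2)e^{-2/\kappa}$.

We can take $R$ arbitrarily large. Indeed, Dirichlet's theorem provides times $t_p\to\infty$ with $f_1(\,\cdot+t_p)\to f_1$, so $f_1$ has zeros near $z_*+t_p$. Finally, $\mathcal G_k(-\bar z)=\overline{\mathcal G_k(z)}$ allows us to choose positive times. ∎

An anchor and a zero in the open lower half plane both survive small perturbations. By Lemma 2, an anchored critical quench thus stays critical under small perturbations, even ones that break the symmetries or create resonances.

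*Proof of Theorem 1.* Assume that the quench is anchored and not critical, so that Lemma 2 applies. We construct a gapped path
$$h^i\to B\to B+\Sigma\to\Sigma\to h^f .\tag{5}$$
The first and last legs are linear interpolations. The third is $sB+\Sigma$, which is invertible for $0\le s<1$ because $\|B\|\le1$. It remains to supply the second leg, including its endpoint. Every matrix used will be a sum of odd real functions of $h^i$ and $h^f$, so the path respects all their symmetries.

(A) Since $w_0>0$, the matrix $B+\Sigma$ is invertible. So is $B+s\Sigma$ for $0\le s<1$, because $B$ is unitary. The link between topology and nodes of the ground state overlap used here is known [7,15].

(B) At a momentum where (N1) holds, choose real times $t_p$ with $e^{-it_ph^f}\to-1$. Then $\mathcal G_k(z+t_p)$ converges locally uniformly to
$$\widetilde{\mathcal G}_k(z)=\det\Big[\frac{1-Z}{2}+B\,\frac{1+Z}{2}\Big].$$
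This function is not identically zero, since $\widetilde{\mathcal G}_k(0)=\det B\ne0$. By Hurwitz's theorem it has no zeros in the open lower half plane. The same theorem extends this from the dense set to all $k$. Setting $z=-i\tau$, we find that
$$B+\tanh(\tau h^f/2)\tag{6}$$
is invertible for all $k$ and all $\tau\ge0$. Its limit $B+\Sigma$ is invertible as well, because $w_0>0$. This is the second leg.

(C) Put $K=e^{-\beta h^i}$. Then $\mathcal G_k\propto e_n(KZ)$, where $e_n$ is the $n$th elementary symmetric function of the eigenvalues. Let $\Gamma$ be the component of $\{X=X^\dagger:e_n(X)>0\}$ that contains the identity. By Gårding's theory [16], $\Gamma$ contains all positive semidefinite matrices of rank $n$, and it is preserved by adding any positive semidefinite matrix.

At a momentum where (N2) holds, the limiting argument used for (B) replaces $Z$ by a phase times $\Sigma Z$. The limit is not identically zero, since $w_0>0$. Hence $e_n(X_\tau)\ne0$ for $\tau>0$, where
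$$X_\tau=K^{1/2}(P-Q)\,e^{-\tau h^f}K^{1/2}.$$
For large $\tau$ the ground state term dominates $e_n$, and it continues to do so while the $Q$ part is scaled to zero. This connects $X_\tau$ to a positive semidefinite matrix of rank $n$. Therefore $X_\tau\in\Gamma$ for large $\tau$, and by continuity for all $\tau>0$. By density, $X_0\in\overline\Gamma$ at every $k$.

Now suppose $\Sigma^i+\Sigma$ is singular at some $k$. Since the fillings agree, there are unit vectors $u\in P$ and $v\in Q$ with $\Sigma^iu=u$ and $\Sigma^iv=-v$. They satisfy $\langle u|K|u\rangle<1$ and $\langle v|K^{-1}|v\rangle<1$.

Put $P'=P-|u\rangle\langle u|$. For $\Lambda\ge1$, the matrix $D=\Lambda P'+|u\rangle\langle u|-|v\rangle\langle v|$ satisfies $D\ge P-Q$, so $e_n(KD)\ge0$. The coefficient of $\Lambda^{n-1}$ gives $\det K_{P'\oplus u}\ge\det K_{P'\oplus v}$, where subscripts denote compressions. Dividing by $\det K_{P'}$, we obtain
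$$\min_{y\in P'}\langle u+y|K|u+y\rangle\ \ge\ \min_{y\in P'}\langle v+y|K|v+y\rangle .$$
The left side is below $1$. By the Cauchy–Schwarz inequality, the right side is at least $1/\langle v|K^{-1}|v\rangle>1$. This contradiction shows that $\Sigma^i+\Sigma$ is invertible everywhere, and the path of case (A) applies. ∎

The same method identifies the multiband counterpart of the two-band condition $\vec d^{\,i}\!\cdot\vec d^f=0$.

**Theorem 2.** *In (A) and (B), real zeros occur only at momenta with $\gamma_k\le0$. Under (N3), the quench is critical whenever $\gamma_k$ takes both signs.*

An anchored quench obeying (N3) thus has real zeros if $\min_k\gamma_k<0$ and none if $\min_k\gamma_k>0$.

*Proof.* The first statement is Lemma 1. For the second, suppose the quench is anchored and not critical. At a momentum where (N3) holds, the limiting argument replaces $Z$ by $\Sigma Z$ in Eq. (2). The limit is again nontrivial, since $w_0>0$. At $z=-i\tau$ we find that
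$$M_\tau=B+Q\coth(\tau h^f/2)+P\tanh(\tau h^f/2)$$
is invertible for $0<\tau\le\infty$. By the third leg of Eq. (5), $M_\infty=B+\Sigma$ has exactly $\operatorname{rank}P$ negative eigenvalues, and hence so does every $M_\tau$.

As $\tau\to0$, the $Q$ block tends to $+\infty$. Its Schur complement must then be negative definite, and it converges to $PBP$. Thus $PBP\le0$. Using $-\Sigma$ in place of $\Sigma$ exchanges $\coth$ and $\tanh$ and gives $QBQ\ge0$. Hence $\gamma_k\ge0$ on a dense set, and so everywhere. ∎

Without an anchor, we can still decide exactly when the amplitude comes arbitrarily close to zero.

**Proposition.** *In (A) or (B), let the final bands $|f_j\rangle$ be nondegenerate everywhere, with rationally independent energies on a dense set of momenta. Then $\inf_{k,t}|\mathcal G_k(t)|>0$ if and only if there are signs $s_j$ such that $J=\sum_js_j|f_j\rangle\langle f_j|$ obeys $\{J,B\}>0$ at all $k$.*

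*Proof.* Given $J$, Eq. (4) with $J$ in place of $\Sigma$ shows that the determinant (2) is nonzero for all diagonal unitaries $Z$. Compactness gives a uniform lower bound.

Conversely, a positive infimum implies, by Kronecker's theorem and continuity, that this determinant is nonzero for all $k$ and all diagonal unitaries. Set $Z_j=1$ outside an index set $S$. It follows that $B_S+iD$ is invertible for every real diagonal $D$, where $B_S$ is the principal submatrix. In particular $B_{jj}\neq0$, so $s_j=\operatorname{sgn}B_{jj}$ does not depend on $k$.

Take $S=\{j:s_j=1\}$ and a $D$ with distinct entries. As in the inertia theorems of Ref. [17], the eigenvalues of $B_S+i\lambda D$ never meet the imaginary axis. Their real parts tend to $B_{jj}>0$ as $\lambda\to\infty$, so $B_S>0$. Likewise $B_{S^c}<0$. Together these give $\{J,B\}>0$. ∎

When $J$ exists, $B+yJ$ with $y\ge0$ is a gapped path from $B$ to $J$. If $h^i$ has $n$ negative bands, the amplitude must therefore approach zero unless $\mathcal C^i$ is a sum of the Chern numbers of $n$ final bands. The case $n=1$, $\beta=\infty$ is the Chern number criterion of Ref. [7].

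***From Fisher zeros to non-analyticities.*** Real zeros do not by themselves prove that $g$ is singular, because contributions from different momenta could cancel. To control this, consider the states
$$\rho^\tau\propto e^{-\tau H^f/2}\rho\,e^{-\tau H^f/2}.$$
They have the same symmetries as $\rho$ and tend to it as $\tau\to0$. At finite $\beta$ they are Gibbs states of Hamiltonians $h^i+O(\tau)$. Their rate function is $-2F(t-i\tau)$ up to a constant. Let $t_c(\tau)>0$ be the first time at which $\mathcal G_k(t-i\tau)$ vanishes for some $k$.

**Theorem 3.** *Consider a critical quench.*

*(a) For almost every $\tau\in(0,\tau_0)$, the rate function of $\rho^\tau$ is not real-analytic at $t_c(\tau)$.*

*(b) At $\tau=0$, suppose that the map $(k,t)\mapsto\mathcal G_k(t)$ has real rank two at its zeros with $t=t_c$. Then $g$ is not $p$ times continuously differentiable at $t_c$ for any integer $p\ge(d+1)/2$.*

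*Proof of (a).* We use the Poisson–Jensen formula and the two-constants theorem [18]. Since $\mathcal G_k(-i\tau)>0$, for small $r$ there are no zeros with $|\operatorname{Re}z|\le3r$ and $-\tau_0\le\operatorname{Im}z\le0$.

For such a rational $r$ and a rational $q$, let $\mathcal E$ be the set of $\tau$ with two properties. First, $t_c(\tau)\le q$. Second, $t\mapsto F(t-i\tau)$ extends holomorphically to the $2r$-neighborhood of $[0,q]$, with modulus at most $1/r$. Every exceptional $\tau$ lies in one of these countably many sets, so it suffices to show that each is a null set.

If $\mathcal E$ is not null, choose a point $\tau\in\mathcal E$ of outer density one. For every small $\delta$ there are then $\tau_\pm\in\mathcal E$ with $\delta\le\pm(\tau_\pm-\tau)\le2\delta$. Consider the rectangle
$$|\operatorname{Re}z-t|<r,\qquad \tau_-<-\operatorname{Im}z<\tau_+ .$$
Let $I(t)$ be the mean of $F$ over its boundary, taken with harmonic measure at $t-i\tau$, minus $F(t-i\tau)$. Write $I=I_1+I_2$, where $I_2$ is the contribution of the two short sides.

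The short sides have harmonic measure $O(e^{-c/\delta})$, and $F$ is locally bounded above. Hence $I_2\le Ce^{-c/\delta}$ on $[0,q]$. By the definition of $\mathcal E$, the term $I_1$ extends holomorphically to the $r$-neighborhood of $[0,q]$, where it is bounded by $2/r$.

For $t\in[0,r]$, the function $F$ is harmonic and bounded on the rectangle. There $I=0$ and $|I_1|=|I_2|\le Ce^{-c/\delta}$. The two-constants theorem propagates this smallness of $I_1$ to all of $[0,q]$, so
$$I(t)\le C'e^{-c'/\delta}\qquad(0\le t\le q).\tag{7}$$

On the other hand, some $\mathcal G_{k_*}$ has a zero at $t_c(\tau)-i\tau$, say of order $p$. By Rouché's theorem, $\mathcal G_k$ has a zero within $\delta/2$ of that point whenever $|k-k_*|\le c''\delta^p$. The rectangle at $t=t_c(\tau)$ contains the disk of radius $\delta$ around the point. By the Poisson–Jensen formula, each such $k$ therefore contributes at least $\log2$ to the integrand of $I(t_c)$, and all other momenta contribute non-negatively. Hence $I(t_c)\ge\text{const}\cdot\delta^{pd}$, which contradicts Eq. (7) as $\delta\to0$. ∎

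*Proof of (b).* Near $t_c$ the zeros form a $(d-1)$-dimensional manifold $\mathcal V$ in $(k,t)$ space. The time coordinate $\theta$ on $\mathcal V$ has minimum $t_c$. At a minimum point, $dt$ is a linear combination of $d\operatorname{Re}\mathcal G$ and $d\operatorname{Im}\mathcal G$. After multiplying $\mathcal G$ by a constant, we may write $\mathcal G=X+iY$ with $dX=dt$ and $\nabla_kY\ne0$ at that point.

Use $(Y,k_\perp,t)$ as local coordinates, write $X=X_0(k_\perp,t)+YX_1$, and replace $Y$ by the coordinate $\eta=Y(1+X_1^2)+X_0X_1$. Then
$$(1+X_1^2)\,|\mathcal G|^2=\eta^2+X_0^2,$$
and $X_0$ is a positive smooth multiple of $t-\theta(k_\perp)$.

With a partition of unity in $k$, the function $2F$ becomes a smooth function plus finitely many terms $\int dk_\perp\int d\eta\,\chi\log(\eta^2+X_0^2)$. Here each $\chi\ge0$ is smooth and compactly supported.

For $x>0$, the $x$-derivative of $\int\chi\log(\eta^2+x^2)\,d\eta$ is $2\pi$ times the Poisson integral of $\chi$, which is smooth up to $x=0$. The inner integral thus equals $\psi(|X_0|)$, where $\psi$ is smooth in all variables and $\psi'(0)=2\pi\chi|_{\eta=0}$. Subtracting the smooth function $\psi(-X_0)$ and summing the charts gives
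$$g(t)=g_{\rm smooth}(t)-\int_{\mathcal V}\Big[a\,(t-\theta)_++O\big((t-\theta)_+^2\big)\Big]d\sigma ,$$
with $a>0$ and $d\sigma$ the surface measure.

The integral vanishes for $t\le t_c$. Since $\theta$ grows at most quadratically away from its minimum, the integral exceeds $\text{const}\cdot(t-t_c)^{(d+1)/2}$ just after $t_c$. This is incompatible with $p$ continuous derivatives. ∎

***Benchmark examples.*** We first consider a quantum spin Hall system with two filled bands [19],
$$h_k(m)=\sin k_x\,s_z\sigma_x+\sin k_y\,\sigma_y+(m-\cos k_x-\cos k_y)\,\sigma_z .$$
Take $h^i=h(3)$ and $h^f=h(1)+V_k$. Here $V_k$ is any smooth time-reversal symmetric term with $\|V_k\|<1$, such as a Rashba coupling. Since $|h(1)|\ge1$, the gap stays open and the $\mathbb Z_2$ index changes. Both total Chern numbers vanish, and in general the model does not split into two-band blocks.

At $k_0=(\pi,\pi)$ we have $B\propto\sigma_z$ and $h^f=3\sigma_z+V$. The resolvent formula for the sign function gives
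$$\|\Sigma-\sigma_z\|\le\frac1\pi\int_{-\infty}^{\infty}\frac{d\omega}{\omega^2+4}=\frac12 .$$
Hence $\{\Sigma,\sigma_z\}=2-(\Sigma-\sigma_z)^2>0$, and the quench is anchored at all temperatures. By Theorem 1, it is critical at zero temperature for every such $V$. For all but countably many small offsets of $h^f$, it is also critical in (B) at every finite temperature.

Second, let $h^f=\epsilon_k\Sigma_k$, as in any Dirac model, with arbitrary $h^i$. In (A) and (B) the critical time can then be bounded. Equation (2) vanishes exactly when $B\Sigma$ has the eigenvalue $i\cot(\epsilon_kt/2)$.

At an anchor, the spectrum of $B\Sigma$ lies in the open right half plane. If it stayed there for all $k$, then $B+y\Sigma$ with $y\ge0$ would be a gapped path. A change of topology therefore forces a pair of eigenvalues $\pm i\lambda$ with $0<\lambda\le1$ at some momentum. This gives a zero with $\pi/2\le\epsilon_kt<\pi$. In (B) these times depend on temperature in general, unlike those of Ref. [5].

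The last two examples show that the hypotheses are needed. The quench $h^f=-h^i$ reverses the Chern number but has no anchor. Equation (4) with $-\Sigma$ in place of $\Sigma$ excludes real zeros at every temperature. The three-band counterexample of Ref. [8] is of a similar kind.

For a resonant example, take
$$h^i=\tfrac12(1+s_x)\,\vec d_k\cdot\vec\sigma+(1-s_x)\,\sigma_z,\qquad \vec d_k=(\sin k_x,\ \sin k_y,\ 1-\cos k_x-\cos k_y),$$
which has $|\mathcal C^i|=1$. Let $h^f$ be constant and diagonal in the $(s_z,\sigma_z)$ basis, with energies $1,2$ for $\sigma_z=1$ and $-4,-8$ for $\sigma_z=-1$. The quench is anchored at $(\pi,\pi)$ and is therefore critical at zero temperature. However, the relation $2\epsilon_1-\epsilon_2=0$ violates (N1).

The four periodic functions $1+Z_j(t)$ have pairwise disjoint zeros, so at most one of them is small at any time. For small $\beta$, Eq. (2) can vanish only when one of them is small. Eliminating the other three indices then leaves the condition
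$$\frac{1+Z_j}{1-Z_j}+B_{jj}+O(\beta^2)=0 .$$
The first term is purely imaginary. Since $|h^i_{jj}|=(d^z+2)/2\ge1/2$, we have $|B_{jj}|\ge\beta/4-O(\beta^3)$, and there is no solution. In this resonant system, sufficiently high temperature removes topological DQPTs, which cannot happen in the setting of Ref. [5].

***Concluding discussion.*** The protection of mixed state DQPTs by topology is not special to two bands. For anchored, non-resonant quenches it holds in all dimensions and symmetry classes, and the absence of real zeros would itself supply a gapped deformation between the two Hamiltonians. At zero temperature, Theorems 1 and 2 give the strict criteria for several filled bands asked for in Ref. [8]. The quantity $\gamma_k$ depends only on the initial correlation matrix and the final band projector, so it can be evaluated without computing the time evolution.

The results have several limits. Outside the Dirac case we have no explicit bound on the first critical time, which may be long when there are many bands. In ensemble (C) with $N>2$, the anchor condition restricts the temperature, whereas in (B) it need not. For the undeformed state, non-analyticity is proved under the regularity assumption of Theorem 3(b), and without that assumption only for almost every $\rho^\tau$. All statements concern the interferometric amplitude, and fidelity-based definitions behave differently at nonzero temperature [20]. Extending the argument to interactions, non-periodic disorder and dissipation remains open.
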